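\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of the correlation theorem]{A short proof of the correlation theorem\\ for convex projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai and Martone found the asymptotic number of closed curves whose renormalized Hilbert lengths in two convex projective structures are nearly equal. We give a short proof of their theorem. Independence of the two length spectra comes from the connectedness of an arc, the exponent from the intermediate value theorem, and the asymptotic formula from one Fourier inversion. The proof uses no Zariski closures, no pressure intersection and no previously known counting theorem. The last section treats Hitchin representations.
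\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about closed curves that have almost the same length in two geometric structures on a closed, connected, oriented surface $S$ of genus at least two. Schwartz and Sharp \cite{SS} counted such curves for a pair of hyperbolic metrics, and Dai and Martone \cite{DM} did so for a pair of convex projective structures. Our purpose is to simplify the proof of the second result, which contains the first.

Let $\Gamma=\pi_1(S)$ and let $[\Gamma]$ be its set of non-trivial conjugacy classes. We identify a \emph{convex projective structure} on $S$ with its holonomy $\rho\colon\Gamma\to\mathrm{SL}(3,\R)$, which acts freely, properly and cocompactly on a properly convex domain $\Omega_\rho\subset\R\mathbb P^2$. Write $\lambda_1(A)\ge\lambda_2(A)\ge\cdots$ for the moduli of the eigenvalues of a matrix $A$. The \emph{Hilbert length} of $\gamma\in\Gamma$ is
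\[
\ell^H_\rho(\gamma)=\frac12\log\frac{\lambda_1(\rho(\gamma))}{\lambda_3(\rho(\gamma))}.
\]
The \emph{entropy} of a positive function $\ell$ on $[\Gamma]$ is
\[
h(\ell)=\limsup_{x\to\infty}\frac1x\log\#\{[\gamma]\in[\Gamma]\mid \ell(\gamma)\le x\}.
\]
We put $h(\rho)=h(\ell^H_\rho)$. The \emph{renormalized Hilbert length} $L^H_\rho=h(\rho)\ell^H_\rho$ has entropy one.

\begin{thm}[Correlation theorem, {\cite[Theorem 1.1]{DM}}]\label{thm:main}
Let $\rho_1,\rho_2$ be convex projective structures on $S$ with $L^H_{\rho_1}\ne L^H_{\rho_2}$. There is $M\in(0,1)$, and for each $\eps>0$ there is $C>0$, such that as $x\to\infty$
\[
\#\big\{[\gamma]\in[\Gamma]\ \big|\ x<L^H_{\rho_i}(\gamma)<x+h(\rho_i)\eps\ \text{ for } i=1,2\big\}\sim C\,\frac{e^{Mx}}{x^{3/2}}.
\]
\end{thm}

Like Schwartz and Sharp, Dai and Martone deduce the formula from the local limit theorem of Lalley \cite{Lalley} and Sharp \cite{Sharp92} for closed orbits of Axiom A flows. They apply it to the Hilbert geodesic flow, and must check two hypotheses. The first is an arithmetic independence of the two spectra. For this they use the classification of Zariski closures, Goursat's lemma and Benoist's density theorem for Jordan projections. The second is that the diagonal is an admissible direction. For this they use equilibrium states and the rigidity of the pressure intersection. More general correlation theorems were later obtained by Chow and Oh \cite{CO1,CO2} from local mixing in higher rank, and for cusped surfaces by Kao \cite{Kao} from local limit theorems on countable Markov shifts.

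We replace each of the three parts of the proof in \cite{DM} by a direct argument.

\emph{Independence.} If a linear combination $\ell$ of two Hilbert lengths takes integer values, then a certain continuous function on the arc joining the fixed points of $\gamma$ takes integer values too. Its values at the ends are $\ell(\gamma)$ and $-\ell(\gamma)$, so $\ell=0$ (Lemmas \ref{lem:arc} and \ref{lem:indep}). The idea of testing arithmeticity with cross ratios and connectedness is an old one; see \cite{Otal,Dalbo}, and \cite[\S5]{BCZZ} for a recent form. We adapt it to combinations with coefficients of either sign.

\emph{The exponent.} We take for $M$ the least entropy of a convex combination of the two renormalized lengths (Lemma \ref{lem:M}). This is Sharp's description of $M$ by the Manhattan curve \cite{Sharp98}, \cite[\S4]{DM}. Used as the definition, it leaves no admissibility condition to check.

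\emph{Counting.} A Dirichlet series in two variables has a single simple pole, which moves quadratically with the second variable. Fourier inversion turns it into a Gaussian integral (Proposition \ref{prop:pole} and Lemma \ref{lem:tauber}). The use of such series goes back to \cite{Lalley,KS,Sharp92,BL}, and our way of removing the smoothing is the usual one for local limit theorems \cite[Chapter 10]{Breiman}. The argument is short because we only need to bound one derivative of the remainder. It also counts non-primitive classes at no extra cost.

Three classical inputs are quoted, and are stated in Section \ref{sec:prelim}: the limit map of a convex projective structure, the Bowen--Series coding, and the basic properties of pressure and zeta functions on a subshift of finite type.

The counting argument applies unchanged to Hitchin representations $\rho\colon\Gamma\to\mathrm{PSL}(d,\R)$. For $\phi=(c_1,\dots,c_{d-1})\ne0$ with all $c_k\ge0$, put
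\[
\ell^\phi_\rho(\gamma)=\sum_{k=1}^{d-1}c_k\log\frac{\lambda_k(\rho(\gamma))}{\lambda_{k+1}(\rho(\gamma))},\qquad
h^\phi(\rho)=h(\ell_\rho^\phi),\qquad L^\phi_\rho=h^\phi(\rho)\ell^\phi_\rho .
\]
Let $\rho^*$ be the inverse transpose of $\rho$.

\begin{thm}[{\cite[Theorem 1.7]{DM}}]\label{thm:hitchin}
Let $\rho_1,\rho_2$ be Hitchin representations such that $\rho_2$ is conjugate in $\mathrm{PGL}(d,\R)$ to neither $\rho_1$ nor $\rho_1^*$. Then the conclusion of Theorem \ref{thm:main} holds with $L^\phi_{\rho_i}$ and $h^\phi(\rho_i)$ in place of $L^H_{\rho_i}$ and $h(\rho_i)$.
\end{thm}

The hypothesis of this extension is algebraic, and for its independence step we keep the algebraic argument of Dai and Martone.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} states the quoted results and proves independence. Section \ref{sec:corr} carries out the count and finishes the proof of Theorem \ref{thm:main}. Section \ref{sec:hitchin} is needed only for Theorem \ref{thm:hitchin}.

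\section{Preliminaries on convex projective structures}\label{sec:prelim}

Fix an auxiliary hyperbolic structure on $S$, with length spectrum $\ell_0$. The group $\Gamma$ acts on its boundary circle $\partial\Gamma$ preserving orientation, and all orbits are dense. Each $\gamma\ne1$ has an attracting fixed point $\gamma^+$ and a repelling fixed point $\gamma^-$, and is a positive power of a unique primitive element.

\subsection{Limit maps and length functions}

\begin{defn}\label{def:length}
A representation $\tau\colon\Gamma\to\mathrm{GL}(W)$ on a finite-dimensional real vector space is \emph{admissible} if there is an equivariant H\"older map $\xi\colon\partial\Gamma\to\mathbb P(W)$ such that, for all $\gamma\ne1$:
\begin{enumerate}
\item[(a)] $\lambda_1(\tau(\gamma))>\lambda_2(\tau(\gamma))$, and $\xi(\gamma^+)$ is the top eigenline of $\tau(\gamma)$;
\item[(b)] the $\tau(\gamma)$-invariant hyperplane complementary to $\xi(\gamma^+)$ does not contain $\xi(x)$ for any $x\ne\gamma^-$.
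\end{enumerate}
A \emph{spectral function} is a finite sum
\begin{equation}\label{eq:spectral}
\ell(\gamma)=\sum_j c_j\log\lambda_1(\tau_j(\gamma))
\end{equation}
with $c_j\in\R$ and $\tau_j$ admissible. It is a \emph{length function} if $\ell\ge\kappa\ell_0$ for some $\kappa>0$.
\end{defn}

A spectral function is invariant under conjugation and satisfies $\ell(\gamma^k)=k\ell(\gamma)$ for $k\ge1$.

The holonomy $\rho$ of a convex projective structure is admissible \cite{Goldman,BenoistI}. Indeed, $\xi$ is the H\"older homeomorphism $\partial\Gamma\to\partial\Omega_\rho$, the hyperplane in (b) is the tangent line at $\xi(\gamma^-)$, and $\Omega_\rho$ is strictly convex. The same applies to $\rho^*$, which acts on the dual domain. We have
\[
\ell^H_\rho(\gamma)=\tfrac12\log\lambda_1(\rho(\gamma))+\tfrac12\log\lambda_1(\rho^*(\gamma)),
\]
and $\ell^H_\rho\ge\kappa\ell_0$ by the \v Svarc--Milnor lemma for the Hilbert metric. So $\ell^H_\rho$ is a length function. It is symmetric: $\ell^H_\rho(\gamma^{-1})=\ell^H_\rho(\gamma)$.

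\subsection{Coding and thermodynamic formalism}

\begin{thm}[Bowen--Series coding \cite{BS,Series,Pit}]\label{thm:coding}
There are a mixing one-sided subshift of finite type $(\Sigma,\sigma)$, a H\"older map $\pi\colon\Sigma\to\partial\Gamma$, and an element $\gamma_a\in\Gamma$ for each letter $a$, such that $\pi(\omega)=\gamma_{\omega_0}\pi(\sigma\omega)$ and the following hold.
\begin{enumerate}
\item If $\sigma^n\omega=\omega$, then $\gamma_{\omega,n}=\gamma_{\omega_0}\cdots\gamma_{\omega_{n-1}}$ has attracting fixed point $\pi(\omega)$, and $\ell_0(\gamma_{\omega,n})\ge\kappa_0 n$ for a constant $\kappa_0>0$.
\item Send the orbit of a point $\omega$ of least period $n$ to $[\gamma_{\omega,n}]$. After finitely many orbits are discarded, this is a bijection onto the set of primitive conjugacy classes.
\end{enumerate}
\end{thm}

This is the symbolic form of the Bowen--Series map of the circle, a transitive, eventually expanding Markov map \cite{BS,Series} whose periodic orbits correspond to the primitive classes \cite{Pit}. The discarded orbits are the second itineraries of endpoints of the Markov partition. Transitivity suffices for the statement, since one can replace $\sigma$ by a power acting on one cyclic class.

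For $f$ in the Banach space of complex H\"older functions on $\Sigma$ with a fixed exponent, put
\[
S_nf=\sum_{k=0}^{n-1}f\circ\sigma^k,\qquad
Z_n(f)=\sum_{\sigma^n\omega=\omega}e^{S_nf(\omega)},\qquad
\zeta(f)=\exp\sum_{n\ge1}\frac{Z_n(f)}n .
\]
For real $f$ the \emph{pressure} is $P(f)=\lim\frac1n\log Z_n(f)$. The function $\zeta$ is holomorphic and non-zero on the open set where $P(\Re f)<0$.

\begin{thm}[Ruelle, Parry, Pollicott; {\cite[Chapters 4 and 5]{PP}}]\label{thm:PP}
Let $f$ and $g$ be real H\"older functions on $\Sigma$.
\begin{enumerate}
\item $P$ extends holomorphically to a neighborhood of $f$. Moreover $\frac{d^2}{ds^2}P(f+sg)>0$ for all real $s$, unless there is a constant $c$ with $S_ng(\omega)=cn$ whenever $\sigma^n\omega=\omega$.
\item If $P(f)=0$, then $(1-e^{P})\zeta$ extends to a non-vanishing holomorphic function near $f$.
\item If $P(f)=0$, then $\zeta$ extends to a non-vanishing holomorphic function near $f+ig$, unless $S_ng(\omega)\in2\pi\Z$ whenever $\sigma^n\omega=\omega$.
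\end{enumerate}
\end{thm}

See in particular \cite[Proposition 4.12 and Theorems 4.5, 5.5, 5.6]{PP}. The exceptional case in (3) is the one where the transfer operator of $f+ig$ has eigenvalue $1$. This makes $e^{ig}$ a multiplicative coboundary, which gives the condition we have stated.

The next lemma is the standard passage from matrices to potentials (compare \cite{PS,Sam14}).

\begin{lem}\label{lem:potential}
Every length function $\ell$ has a \emph{potential}, that is, a real H\"older function $f$ on $\Sigma$ with $S_nf(\omega)=\ell(\gamma_{\omega,n})$ whenever $\sigma^n\omega=\omega$. For any potential $f$, the function $s\mapsto P(-sf)$ has negative derivative and vanishes at $s=h(\ell)\in(0,\infty)$. The series $\sum_{[\gamma]}e^{-s\ell(\gamma)}$ converges for $s>h(\ell)$.
\end{lem}

\begin{proof}
Write $\ell$ as in \eqref{eq:spectral}, choose Euclidean norms, and set
\[
f(\omega)=\sum_jc_j\log\frac{\|\tau_j(\gamma_{\omega_0})w_j\|}{\|w_j\|},\qquad 0\ne w_j\in\xi_j(\pi(\sigma\omega)).
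\]
This function is H\"older. If $\sigma^n\omega=\omega$, then $S_nf(\omega)$ telescopes to $\sum_jc_j\log(\|\tau_j(\gamma_{\omega,n})w_j\|/\|w_j\|)$ with $w_j\in\xi_j(\pi(\omega))$. By (a) this equals $\ell(\gamma_{\omega,n})$.

Since $S_nf\ge\kappa\kappa_0n$ at periodic points, $\frac d{ds}P(-sf)\le-\kappa\kappa_0$. As $P(0)>0$, there is a unique zero $h$, and $h>0$. By the root test, $\sum_nZ_n(-sf)/n$ converges for $s>h$ and diverges for $s<h$. For $s>0$, this series and $\sum_{[\gamma]}e^{-s\ell(\gamma)}$ each converge exactly when the sum of $e^{-s\ell(\gamma)}$ over primitive classes does, by Theorem \ref{thm:coding}(2) and summation over powers. So $h$ is the abscissa of convergence of $\sum_{[\gamma]}e^{-s\ell(\gamma)}$. Being positive, it equals $h(\ell)$.
\end{proof}

\subsection{Independence}

Two length functions $L_1,L_2$ are \emph{independent} if $a_1L_1+a_2L_2$, with $a_1,a_2\in\R$, is integer valued only when $a_1=a_2=0$.

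\begin{lem}\label{lem:arc}
An integer valued spectral function $\ell$ satisfies $\ell(\gamma)=-\ell(\gamma^{-1})$ for all $\gamma\ne1$.
\end{lem}

\begin{proof}
Write $\ell$ as in \eqref{eq:spectral}. Given $\gamma$, choose $\alpha\ne1$ in $\Gamma$ with $\alpha^-\ne\gamma^\pm$. Let $I$ be the closed arc between $\gamma^-$ and $\gamma^+$ that misses $\alpha^-$. Then $\gamma I=I$.

By (a), $\tau_j(\alpha)^n$ divided by its top eigenvalue converges to a projection $w\mapsto\theta_j(w)e_j$, where $e_j$ spans $\xi_j(\alpha^+)$. By (b), the linear form $\theta_j$ is non-zero on $\xi_j(x)$ for $x\in I$. For $\eta\in\Gamma$, continuity of the spectral radius gives
\[
\lim_{n\to\infty}\frac{\lambda_1(\tau_j(\alpha^n\eta))}{\lambda_1(\tau_j(\alpha))^n}=|\theta_j(\tau_j(\eta)e_j)|.
\]
Hence, whenever $\eta\alpha^+\in I$,
\[
N(\eta):=\sum_jc_j\log|\theta_j(\tau_j(\eta)e_j)|=\lim_{n\to\infty}\big(\ell(\alpha^n\eta)-n\ell(\alpha)\big)\in\Z .
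\]
Now define a continuous function on $I$ by
\[
D(x)=\sum_jc_j\log\left|\frac{\theta_j(\tau_j(\gamma)w_j)}{\theta_j(w_j)}\right|,\qquad 0\ne w_j\in\xi_j(x).
\]
At a point $x=\eta\alpha^+\in I$ it equals the integer $N(\gamma\eta)-N(\eta)$. These points are dense in $I$, so $D$ is constant. By (a), applied to $\gamma$ and to $\gamma^{-1}$, we have $D(\gamma^+)=\ell(\gamma)$ and $D(\gamma^-)=-\ell(\gamma^{-1})$.
\end{proof}

\begin{lem}[Independence lemma]\label{lem:indep}
Two distinct symmetric length functions $L_1,L_2$ of entropy one are independent.
\end{lem}

\begin{proof}
If $a_1L_1+a_2L_2$ is integer valued, it is both symmetric and, by Lemma \ref{lem:arc}, antisymmetric. So it vanishes. If $(a_1,a_2)\ne(0,0)$, then $L_2=cL_1$ with $c>0$. Comparing entropies gives $c=1$, a contradiction.
\end{proof}

\section{The correlation theorem}\label{sec:corr}

Throughout this section $L_1,L_2$ are independent length functions of entropy one. We prove the following statement, which contains both theorems of the introduction.

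\begin{thm}\label{thm:count}
There are $M,b\in(0,1)$ and $V>0$ such that, for all $\eps_1,\eps_2>0$,
\[
\#\big\{[\gamma]\in[\Gamma]\ \big|\ x<L_i(\gamma)<x+\eps_i\ \text{ for } i=1,2\big\}\sim C\,\frac{e^{Mx}}{x^{3/2}}
\]
as $x\to\infty$, where
\[
C=\frac1{\sqrt{2\pi V}}\int_0^{\eps_1}\!\!\int_0^{\eps_2}e^{M((1-b)y_1+by_2)}\,dy_2\,dy_1 .
\]
\end{thm}

\subsection{The correlation number}

Let $f_1,f_2$ be potentials of $L_1,L_2$, and put $g=f_2-f_1$. By Lemma \ref{lem:potential}, $P(-f_1)=P(-f_2)=0$.

\begin{lem}\label{lem:M}
There are $M,b\in(0,1)$ such that $f=f_1+bg$ satisfies
\[
P(-Mf)=0,\qquad \frac d{ds}\Big|_{s=0}P(-Mf+sg)=0,\qquad \frac {d^2}{ds^2}\Big|_{s=0}P(-Mf+sg)>0 .
\]
\end{lem}

\begin{proof}
Suppose that $S_ng(\omega)=cn$ whenever $\sigma^n\omega=\omega$. Then $P(-f_2)=P(-f_1)-c$, so $c=0$ and $L_1=L_2$, contrary to independence. By Theorem \ref{thm:PP}(1), the pressure therefore has positive second derivative in the direction $g$ at every real function.

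Consider the continuous function
\[
m(s)=\min_{0\le\beta\le1}P\big(-s(f_1+\beta g)\big).
\]
We have $m(0)=P(0)>0$. We have $m(1)<0$, because $\beta\mapsto P(-f_1-\beta g)$ is strictly convex and vanishes at $0$ and $1$. Choose $M\in(0,1)$ with $m(M)=0$, and let $b$ attain the minimum. Since $M<1$, both $P(-Mf_1)$ and $P(-Mf_2)$ are positive. So $b$ is an interior minimum, and the first derivative vanishes there.
\end{proof}

We now change coordinates to
\[
T=(1-b)L_1+bL_2,\qquad U=L_2-L_1 .
\]
Then $T$ is a length function with potential $f$, and $h(T)=M$ by Lemma \ref{lem:potential}.

\subsection{A Dirichlet series in two variables}

For $\Re z>0$ and $v\in\R$, consider the absolutely convergent series
\[
F(z,v)=\sum_{[\gamma]\in[\Gamma]}T(\gamma)\,e^{-(M+z)T(\gamma)-ivU(\gamma)} .
\]

\begin{prop}\label{prop:pole}
There are $\delta,V>0$ and a continuous function $p\colon[-\delta,\delta]\to\mathbb C$ with
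\[
p(v)=-\tfrac12Vv^2+O(|v|^3),\qquad \Re p(v)\le-\tfrac14Vv^2,
\]
such that
\[
R(z,v)=F(z,v)-\frac{\mathbf 1_{|v|\le\delta}}{z-p(v)}
\]
and $\partial_zR$ are bounded on bounded subsets of $\{\Re z>0\}\times\R$.
\end{prop}

\begin{proof}
Put $G(z,v)=-\partial_z\log\zeta(-(M+z)f-ivg)$ and $E(\gamma)=e^{-(M+z)T(\gamma)-ivU(\gamma)}$. Grouping terms into powers of primitive classes and into periodic orbits, we get
\[
F=\sum_{[\gamma]\text{ primitive}}\ \sum_{k\ge1}k\,T(\gamma)E(\gamma)^k,\qquad
G=\sum_{\text{orbits}}\ \sum_{k\ge1}T(\gamma_{\omega,n})E(\gamma_{\omega,n})^k,
\]
where $n$ is the least period. By Theorem \ref{thm:coding}(2), the terms with $k=1$ agree up to finitely many. For $\Re z\ge-M/4$, the terms with $k\ge2$ belonging to a class $[\gamma]$ total $O(T(\gamma)e^{-3MT(\gamma)/2})$, which is summable. So $F-G$ is bounded and holomorphic in $z$ on $\Re z>-M/4$, uniformly in $v\in\R$. By Cauchy's estimate its $z$-derivative is bounded on $\Re z\ge0$. It thus suffices to prove the proposition for $G$, and by compactness we may work near one point of $\{\Re z\ge0\}\times\R$ at a time.

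\emph{Near the origin.} The function $Q(z,v)=P(-(M+z)f-ivg)$ is holomorphic near $(0,0)\in\mathbb C^2$. By Lemmas \ref{lem:potential} and \ref{lem:M}, at the origin
\[
Q=0,\qquad Q_z<0,\qquad Q_v=0,\qquad Q_{vv}<0 .
\]
By the implicit function theorem, $1-e^{Q}$ is $z-p(v)$ times a non-vanishing holomorphic function, where $p$ is holomorphic and $p(v)=-\frac12Vv^2+O(|v|^3)$ with $V=Q_{vv}(0,0)/Q_z(0,0)>0$. Choose $\delta$ so small that $\Re p(v)\le-\frac14Vv^2$ on $[-\delta,\delta]$. Taking the logarithmic derivative in Theorem \ref{thm:PP}(2) shows that $G-1/(z-p(v))$ extends holomorphically near the origin.

\emph{Near a point $(z,v)\ne(0,0)$.} If $|v|\le\delta$ then $z\ne p(v)$, so the subtracted term and its $z$-derivative are locally bounded. If $\Re z>0$, then $G$ is holomorphic near the point. If $z=iy$, then $G$ extends holomorphically by Theorem \ref{thm:PP}(3), unless $S_n(yf+vg)\in2\pi\Z$ at all periodic points. In that case
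\[
yT+vU=\big((1-b)y-v\big)L_1+\big(by+v\big)L_2
\]
takes values in $2\pi\Z$ on all primitive classes, hence on all classes. Independence then gives $y=v=0$, which we have excluded.
\end{proof}

\subsection{Fourier inversion}

Let $\nu$ be the measure on $\R^2$ to which each $[\gamma]\in[\Gamma]$ contributes an atom of mass $T(\gamma)e^{-MT(\gamma)}$ at $(T(\gamma),U(\gamma))$. Thus $F(z,v)=\int e^{-zt-ivu}\,d\nu(t,u)$.

\begin{lem}\label{lem:tauber}
For every compactly supported Riemann integrable function $\varphi$ on $\R^2$,
\begin{equation}\label{eq:llt}
\lim_{x\to\infty}\sqrt x\int\varphi(t-x,u)\,d\nu(t,u)=\frac1{\sqrt{2\pi V}}\iint\varphi(t,u)\,dt\,du .
\end{equation}
\end{lem}

\begin{proof}
We first consider functions of the form
\[
\varphi(t,u)=\iint\psi(y,v)e^{-iyt-ivu}\,dy\,dv,\qquad\psi\in C_c^\infty(\R^2).
\]
Put $\Phi(t,v)=\int\psi(y,v)e^{-iyt}\,dy$. Then $\Phi(t,v)=O((1+t^2)^{-1})$ uniformly in $v$, and $\int\Phi(t,0)\,dt=2\pi\psi(0,0)=\frac1{2\pi}\iint\varphi$. For $0<a<1$, Fubini's theorem gives
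\[
\int\varphi(t-x,u)e^{-at}\,d\nu=\iint\psi(y,v)e^{ixy}F(a+iy,v)\,dy\,dv .
\]
Split $F$ as in Proposition \ref{prop:pole}. One integration by parts in $y$ shows that $R$ contributes $O(1/x)$, uniformly in $a$. In the other term, substitute $1/(z-p(v))=\int_0^\infty e^{-zt+tp(v)}\,dt$. We obtain
\begin{equation}\label{eq:main}
\int\varphi(t-x,u)e^{-at}\,d\nu=\int_0^\infty\!\!\int_{-\delta}^{\delta}\Phi(t-x,v)\,e^{tp(v)-at}\,dv\,dt+O(1/x).
\end{equation}
Suppose that $\varphi(t-x,u)$ is $\nu$-integrable for all $x>0$, so that we may let $a\to0$. Since $|e^{tp(v)}|\le1$, the range $t<x/2$ contributes $O(1/x)$. In the remaining range put $t=x+s$ and $v=w/\sqrt x$. This gives
\[
\sqrt x\int\varphi(t-x,u)\,d\nu=\int_{-x/2}^\infty\int_{-\delta\sqrt x}^{\delta\sqrt x}\Phi\Big(s,\frac w{\sqrt x}\Big)e^{(x+s)p(w/\sqrt x)}\,dw\,ds+O(x^{-1/2}).
\]
The integrand is $O((1+s^2)^{-1}e^{-Vw^2/8})$ and converges pointwise to $\Phi(s,0)e^{-Vw^2/2}$. By dominated convergence the limit is $\frac1{2\pi}\sqrt{2\pi/V}\iint\varphi$, which is \eqref{eq:llt}.

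Now let $\varphi$ be as in the statement. Choose $\varphi_0\ge0$ of the form above and positive on the support of $\varphi$; the square of the Fourier transform of an even, non-negative bump function with small support will do. By \eqref{eq:main} and monotone convergence, $\varphi_0(t-x,u)$ is $\nu$-integrable. Hence \eqref{eq:llt} holds for the product of $\varphi_0$ with any character of $\R^2$. Let $\nu_x$ be the translate of $\nu$ by $(-x,0)$. By L\'evy's continuity theorem, the finite measures $\sqrt x\,\varphi_0\,\nu_x$ converge weakly to $(2\pi V)^{-1/2}\varphi_0\,dt\,du$. The function $\varphi/\varphi_0$, extended by zero, is bounded and almost everywhere continuous. Integrating it proves \eqref{eq:llt}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $K$ be the image of $(0,\eps_1)\times(0,\eps_2)$ under the linear map
\[
(y_1,y_2)\mapsto\big((1-b)y_1+by_2,\ y_2-y_1\big),
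\]
which has determinant one. The classes to be counted are those with $(T(\gamma)-x,U(\gamma))\in K$. Let $N(x)$ be their number. Each of them has $T(\gamma)=x+O(1)$, so for $\varphi(t,u)=\mathbf 1_K(t,u)e^{Mt}$ we have
\[
\int\varphi(t-x,u)\,d\nu=\big(x+O(1)\big)e^{-Mx}N(x).
\]
By Lemma \ref{lem:tauber}, $x^{3/2}e^{-Mx}N(x)$ tends to $(2\pi V)^{-1/2}\iint_Ke^{Mt}\,dt\,du=C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functions $L^H_{\rho_1},L^H_{\rho_2}$ are distinct symmetric length functions of entropy one, so they are independent by Lemma \ref{lem:indep}. Apply Theorem \ref{thm:count} with $\eps_i=h(\rho_i)\eps$.
\end{proof}

\begin{rem}
Since $P(-M(f_1+\beta g))\ge0$ for $\beta\in[0,1]$, with equality at $b$, Lemma \ref{lem:potential} gives
\[
M=\min_{0\le\beta\le1}h\big((1-\beta)L_1+\beta L_2\big),
\]
in agreement with \cite{Sharp98,DM}. The constant $C$ has the same form as the one found by Kao \cite{Kao} for cusped surfaces.
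\end{rem}

\section{Extension to Hitchin representations}\label{sec:hitchin}

A \emph{Hitchin representation} is a continuous deformation of the composition of a Fuchsian representation with the irreducible representation $\mathrm{PSL}(2,\R)\to\mathrm{PSL}(d,\R)$. It lifts to $\mathrm{SL}(d,\R)$. Labourie \cite{Labourie} proved that a Hitchin representation $\rho$ is Anosov, in the following sense. There is an equivariant H\"older map from $\partial\Gamma$ to complete flags, which sends distinct points to transverse flags and sends $\gamma^+$ to the attracting flag of $\rho(\gamma)$. Also, for some $\kappa>0$,
\[
\log\frac{\lambda_k(\rho(\gamma))}{\lambda_{k+1}(\rho(\gamma))}\ge\kappa\ell_0(\gamma)\qquad(1\le k<d,\ \gamma\in\Gamma).
\]
Hence the exterior powers $\Lambda^k\rho$ are admissible, with (b) given by transversality. Since $\log\lambda_1(\Lambda^kA)=\log\lambda_1(A)+\dots+\log\lambda_k(A)$, it follows that $\ell^\phi_\rho$ is a length function.

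If $c_k=c_{d-k}$ for all $k$, then $\ell^\phi_\rho$ is symmetric. In that case Lemma \ref{lem:indep} and Theorem \ref{thm:count} already give the asymptotic formula whenever $L^\phi_{\rho_1}\ne L^\phi_{\rho_2}$. To handle every $\phi$ under the hypothesis of Theorem \ref{thm:hitchin}, we follow \cite{DM} and use two further results.

\begin{itemize}
\item (Guichard; see \cite[Corollary 1.5]{Sam24}.) The Zariski closure of a Hitchin representation is a connected, split, adjoint simple algebraic group. Up to conjugacy it is the principal group of type $A_1$, the whole group, the symplectic group ($d$ even), the orthogonal group ($d$ odd), or $G_2$ ($d=7$).
\item (Benoist \cite{BenoistII}.) The Jordan projections of a Zariski dense subgroup of a connected real semisimple algebraic group generate a dense subgroup of the Cartan subspace.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:hitchin}]
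By Theorem \ref{thm:count} it suffices to show that $\ell^\phi_{\rho_1}$ and $\ell^\phi_{\rho_2}$ are independent. Let $\mathsf G_i$ be the Zariski closure of $\rho_i(\Gamma)$. By Goursat's lemma, the Zariski closure of $(\rho_1,\rho_2)(\Gamma)$ is either $\mathsf G_1\times\mathsf G_2$ or the graph of an isomorphism $\mathsf G_1\to\mathsf G_2$. For fixed $d$, isomorphic groups in Guichard's list are conjugate. Their automorphisms are given by conjugation in $\mathrm{PGL}(d,\R)$, possibly composed with the inverse transpose. So a graph would make $\rho_2$ conjugate to $\rho_1$ or $\rho_1^*$, and the closure must be the product.

For each group in the list, the weights on $\R^d$ are totally ordered on the positive Weyl chamber. Therefore $\ell^\phi_{\rho_i}(\gamma)$ is the value, at the Jordan projection of $\rho_i(\gamma)$ in $\mathsf G_i$, of a non-zero linear form $\phi_i$ on the Cartan subspace of $\mathsf G_i$. If $a_1\ell^\phi_{\rho_1}+a_2\ell^\phi_{\rho_2}$ is integer valued, then by Benoist's theorem the linear form $a_1\phi_1\oplus a_2\phi_2$ is integer valued on a dense subgroup. It is thus zero, and $a_1=a_2=0$.
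\end{proof}

\end{document}
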